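\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\, \mathrm{d}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\title[A short proof of the upper bound for the Landau equation]{A short proof of the global upper bound for the inhomogeneous Landau equation with moderately soft potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the pointwise estimate of Cameron, Silvestre and Snelson for weak solutions of the inhomogeneous Landau equation with moderately soft potentials and controlled mass, energy and entropy densities. A single rescaling yields both the upper bound and its decay in velocity. The local estimate behind it follows from two $L^2$ energy inequalities, with no averaging lemma, Sobolev inequality, or gain of integrability.
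\end{abstract}
\maketitle

\section{Introduction}

Let $d\geq 2$ and $\gamma\in(-2,0]$. The Landau equation for a density $f(t,x,v)\geq 0$ on $[0,T_0]\times\R^d\times\R^d$ reads
\begin{equation}\label{e:landau}
\partial_t f + v\cdot\nabla_x f = \nabla_v\cdot(\bar a\nabla_v f) + \bar b\cdot\nabla_v f + \bar c f,
\end{equation}
where, with $*$ denoting convolution in $v$ and with constants $a_{d,\gamma}>0$, $b_{d,\gamma}$, $c_{d,\gamma}$,
\[
\bar a = a_{d,\gamma}\left[|v|^{\gamma}\left(|v|^2 I - v\otimes v\right)\right]*f,\qquad
\bar b = b_{d,\gamma}\left[|v|^\gamma v\right]*f,\qquad
\bar c = c_{d,\gamma}|v|^\gamma * f.
\]
By a \emph{bounded weak solution} we mean a bounded function $f\geq0$ with $\nabla_v f\in L^2_{\rm loc}$ that satisfies \eqref{e:landau} in the sense of distributions in $(0,T_0)\times\R^{2d}$. This class contains the solutions considered in \cite{CSS}. Our standing hypothesis is that, for almost every $(t,x)$,
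\begin{equation}\label{e:hydro}
0<m_0\leq\int_{\R^d} f\dd v\leq M_0,\qquad \int_{\R^d}|v|^2 f\dd v\leq E_0,\qquad \int_{\R^d} f\log f\dd v\leq H_0.
\end{equation}

The purpose of this paper is to give a simpler proof of the following theorem of Cameron, Silvestre and Snelson \cite[Theorem 1.1]{CSS}.

\begin{theorem}\label{t:main}
Let $\gamma\in(-2,0]$. There is a constant $K_0$, depending only on $d$, $\gamma$, $m_0$, $M_0$, $E_0$ and $H_0$, such that every bounded weak solution of \eqref{e:landau} for which \eqref{e:hydro} holds obeys
\begin{equation}\label{e:main}
f(t,x,v)\leq K_0\left(1+t^{-d/2}\right)(1+|v|)^{-1}\qquad\text{in }(0,T_0]\times\R^{2d}.
\end{equation}
\end{theorem}

In particular, $K_0$ is independent of $T_0$ and $\|f\|_{L^\infty}$, and no pointwise decay of $f$ is assumed. Since weak solutions are defined up to null sets, pointwise inequalities are understood almost everywhere. For a continuous representative, \eqref{e:main} then holds at every point.

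The proof has two parts. The first is a local estimate for linear equations. We compare a truncation of the solution with the solution $p$ of the constant coefficient Kolmogorov equation that has the same initial data. The function $p$ is bounded at later times, and the part of the truncation lying above $p$ is controlled by the energy that the truncation has dissipated. Therefore, raising the truncation level by $\sup p$ removes a fixed fraction of the energy. Summing a geometric series gives the local estimate.

The second part is a rescaling. Suppose that $f\leq F$ near a point, where $F$ is at least the right-hand side of \eqref{e:main}. At a suitable scale, $f/F$ is small in $L^2$ and solves an equation with bounded, uniformly elliptic coefficients. Hence $f$ is much smaller than $F$ at that point. It follows that the largest amount by which \eqref{e:main} fails is at most half of itself, and so it is zero.

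\subsection{Related work}
The proof in \cite{CSS} starts from the local $L^2$ to $L^\infty$ estimate for kinetic equations with rough coefficients \cite{PP,GIMV}. It lowers the velocity exponent from $2$ to $1$ by interpolation and an absorption lemma, optimizes the result by scaling, and combines it with an anisotropic change of variables. This gives a nonlinear inequality for the supremum of $f$, whose form differs in three ranges of $\gamma$. The decay is obtained afterwards by a bootstrap. We keep the change of variables of \cite[Lemma 4.1]{CSS}, and the idea of using the energy bound on the resulting thin ellipsoids. We do not need the interpolation, the optimization, the division into cases or the bootstrap, and we prove the local estimate instead of quoting it.

The usual proofs of that local estimate first establish a gain of integrability, and then run a De Giorgi or Moser iteration on shrinking cylinders. The gain comes from potential estimates for the fundamental solution \cite{PP,GM}, from velocity averaging \cite{GIMV}, or from mollification along kinetic trajectories \cite{DMNZ}. Our argument omits this step and works on a fixed domain. Its ingredients have precedents. The Kolmogorov kernel was brought to this problem by Pascucci and Polidoro \cite{PP}, and Dietert and Hirsch \cite{DH} obtain their gain of integrability by comparison with a smooth problem. Playing dissipation against smoothing is also the principle of Nash's method; see \cite{HLW} for a kinetic version. The truncations are De Giorgi's, subtracting a barrier before truncating is a device found in \cite{CCV}, and the contraction factor arises as in Widman's hole-filling \cite{W}. We have not found the resulting proof of Proposition \ref{p:local} in the literature.

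The bounds on $\bar a$ in Section \ref{s:coefficients} are essentially known \cite{DV,S,CSS}, and we prove them by the standard arguments. Stating them as one equivalence of quadratic forms makes the ellipticity of the rescaled equation immediate. Rescaling where a proposed bound is closest to failing is a classical way to prove universal estimates (see for example \cite{PQS}), and our last step also resembles the barrier arguments of \cite{IMS} for the Boltzmann equation.

Theorem \ref{t:main} is a starting point for the conditional regularity theory of the Landau equation \cite{HS}. Upper bounds under other hypotheses are proved in \cite{SS}, by Moser iteration and a rescaling that depends on $\|f\|_{L^\infty}$, and in \cite{GHS}, by barriers. The recent kinetic Aleksandrov estimate presented in \cite{ABP} provides local estimates in nondivergence form. We use none of these results. Apart from textbook real analysis, we rely only on Kolmogorov's explicit solution formula \cite{K}, recalled in Section \ref{s:local}.

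\subsection{Organization of the paper}
Section \ref{s:coefficients} bounds the coefficients, Section \ref{s:local} proves the local estimate, and Section \ref{s:global} deduces Theorem \ref{t:main}. Appendix \ref{s:energy} justifies the standard energy identity for weak solutions.

\subsection{Notation}
Constants determined by $d$, $\gamma$ and the four bounds in \eqref{e:hydro} are called universal. The symbols $\lesssim$ and $\approx$ denote one-sided and two-sided inequalities up to universal factors. We set $Y=\partial_t+v\cdot\nabla_x$ and $\br v=(1+|v|^2)^{1/2}$, and we note that $\br{\cdot}$ is $1$-Lipschitz. Balls in $\R^d$ are written $B_r(v)$, and
\[ D=\{(x,v)\in\R^{2d}: |x|^2+|v|^2<1\}. \]
Finally, $|v\wedge e|^2=|v|^2|e|^2-(v\cdot e)^2$. If $|e|=1$, then $|v\wedge e|$ is the distance from $v$ to the line $\R e$.

\section{Bounds on the coefficients}\label{s:coefficients}

Throughout this section, we fix a point $(t,x)$ at which \eqref{e:hydro} holds and omit it from the notation.

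\begin{lemma}\label{l:a}
Let $\gamma\in[-2,0]$. For all $v,e\in\R^d$,
\[ \bar a(v)e\cdot e\approx\br v^\gamma\left(|e|^2+|v\wedge e|^2\right). \]
\end{lemma}

\begin{proof}
We may take $|e|=1$. By definition,
\[ \bar a(v)e\cdot e=a_{d,\gamma}\int_{\R^d} q(w)f(w)\dd w,\qquad q(w):=|v-w|^\gamma|(v-w)\wedge e|^2. \]
If $|v-w|\geq\br v/2$, then $q(w)\lesssim\br v^\gamma(|v\wedge e|^2+|w|^2)$. Otherwise $\br w\geq\br v/2$, and $q(w)\leq|v-w|^{\gamma+2}\leq\br v^{\gamma+2}\leq4\br v^\gamma\br w^2$. Integrating against $f$ gives the upper bound.

For the lower bound, the inequality $\log y\leq y$ with $y=e^{-|w|^2}/f$ gives $-f\log f\leq|w|^2f+e^{-|w|^2}$. Hence $\int f(\log f)_+\dd w\leq H_1:=H_0+E_0+\pi^{d/2}$, and for every measurable set $U$ and every $M>1$,
\begin{equation}\label{e:ui}
\int_U f\dd w\leq M|U|+\frac{H_1}{\log M}.
\end{equation}
Let $R=(2E_0/m_0)^{1/2}$, so that $f$ has mass at least $m_0/2$ in $B_R$. The tube $U=\{w\in B_R:|(v-w)\wedge e|<\delta\}$ has measure $\lesssim\delta^{d-1}$. Taking $M$ large and then $\delta$ small, both universal, we see from \eqref{e:ui} that $f$ has mass at least $m_0/4$ in $B_R\setminus U$. For $w$ in this set, $|v-w|\lesssim\br v$ and
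\[ 1+|v\wedge e|\leq1+R+|(v-w)\wedge e|\lesssim|(v-w)\wedge e|. \]
Thus $q\gtrsim\br v^\gamma(1+|v\wedge e|^2)$ in $B_R\setminus U$, which gives the lower bound.
\end{proof}

The kernel $|v|^\gamma(|v|^2I-v\otimes v)$ has divergence $-(d-1)|v|^\gamma v$. Therefore
\begin{equation}\label{e:bc}
|\nabla_v\cdot\bar a|+|\bar b|\lesssim J_{\gamma+1},\qquad|\bar c|\lesssim J_\gamma,\qquad\text{where }\ J_\kappa(v):=\int_{\R^d}|v-w|^\kappa f(w)\dd w.
\end{equation}
One estimate covers all of these terms.

\begin{lemma}\label{l:J}
Let $\kappa\in\{\gamma,\gamma+1\}$ and $0<\ell\leq1$. If $f\leq F$ in $B_\ell(v)$, then
\[ J_\kappa(v)\lesssim F\ell^{d+\kappa}+(1+\ell^\kappa)\br v^\kappa. \]
\end{lemma}

\begin{proof}
Since $\kappa>-d$, the integral over $B_\ell(v)$ is $\lesssim F\ell^{d+\kappa}$. Outside this ball, $\ell\br{v-w}/\sqrt2\leq|v-w|\leq\br{v-w}$. Using $\br{y+z}\leq\sqrt2\br y\br z$, we get
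\[ |v-w|^\kappa\lesssim(1+\ell^\kappa)\br{v-w}^\kappa\lesssim(1+\ell^\kappa)\br v^\kappa\br w^{|\kappa|}. \]
As $|\kappa|\leq2$, the integral of $\br w^{|\kappa|}f$ is at most $M_0+E_0$.
\end{proof}

\section{The local estimate}\label{s:local}

We recall Kolmogorov's formula \cite{K}. Let $0\leq p_0\in L^2(\R^{2d})$ have compact support, and set
\begin{gather*}
p(t,x,v)=\int_{\R^{2d}}\Gamma(t,x-y-tw,v-w)\,p_0(y,w)\dd y\dd w,\\
\Gamma(t,x,v)=\Big(\frac{\sqrt3}{2\pi t^2}\Big)^d\exp\Big(-\frac{|v|^2}{4t}-\frac{3|x-tv/2|^2}{t^3}\Big).
\end{gather*}
Then $p\geq0$ is a smooth solution of $Yp=\Delta_vp$ for $t>0$, and $p(t)\to p_0$ in $L^2$ as $t\to0$. Since $\Gamma(t)$ is a probability density bounded by $t^{-2d}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:kolmogorov}
\|p(t)\|_{L^\infty}\leq t^{-d}\|p_0\|_{L^2}.
\end{equation}

\begin{proposition}\label{p:local}
Let $\Lambda\geq1$ and $0<s\leq1$. Suppose that, in a neighborhood of $[0,s]\times\overline D$, we have $0\leq u\leq1$, $\nabla_vu\in L^2_{\rm loc}$, and
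\begin{equation}\label{e:linear}
Yu=\nabla_v\cdot(A\nabla_vu)+B\cdot\nabla_vu+S
\end{equation}
in the sense of distributions, where $A$ is symmetric and
\[ \Lambda^{-1}I\leq A\leq\Lambda I,\qquad|\nabla_v\cdot A|+|B|+|S|\leq\Lambda. \]
Then, with $C$ depending only on $d$ and $\Lambda$,
\begin{equation}\label{e:local}
u(t,x,v)\leq2\left(|x|^2+|v|^2\right)+C\left(t+t^{-d}\|u(0)\|_{L^2(D)}\right)\qquad\text{in }(0,s)\times D.
\end{equation}
\end{proposition}

\begin{proof}
We write $\nabla=\nabla_v$ and $\|\cdot\|=\|\cdot\|_{L^2(D)}$. Lemma \ref{l:energy} shows that $u\in C([0,s];L^2(D))$, and it justifies the two energy computations below.

\emph{Step 1: The energy of the truncations.} Let $g=u-2(|x|^2+|v|^2)-C_0t$, with $C_0=4(d+1)\Lambda+2$. In $(0,s)\times D$, the function $g$ solves \eqref{e:linear} with $S$ replaced by
\[ S+4\tr A+4(\nabla\cdot A+B)\cdot v-4x\cdot v-C_0\leq0. \]
Moreover, $g\leq0$ where $|x|^2+|v|^2\geq1/2$, so no boundary terms will appear. Put $\mu=\Lambda^3$. For $k\geq0$, the truncation $h=(g-k)_+$ satisfies
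\begin{equation}\label{e:h}
\frac{d}{dt}\|h\|^2\leq2\int_D\left(-A\nabla h\cdot\nabla h+hB\cdot\nabla h\right)\leq-\Lambda^{-1}\|\nabla h\|^2+\mu\|h\|^2.
\end{equation}
Consequently,
\[ \E(k,t):=e^{-\mu t}\|(g(t)-k)_+\|^2 \]
is nonincreasing in $t\in[0,s]$, as well as in $k\geq0$.

\emph{Step 2: Raising the level.} Let $\theta=2\mu/(1+2\mu)<1$. We claim that, for $k\geq0$ and $0\leq t_1<t_2\leq s$,
\begin{equation}\label{e:claim}
k'-k\geq e^{\mu/2}(t_2-t_1)^{-d}\,\E(k,t_1)^{1/2}\quad\Longrightarrow\quad\E(k',t_2)\leq\theta\,\E(k,t_1).
\end{equation}
Let $h=(g-k)_+$, and let $p$ be Kolmogorov's solution starting at time $t_1$ from $h(t_1)$, extended by zero outside $D$. Define $r=(g-k-p)_+$. Then $0\leq r\leq h$ and $r(t_1)=0$. We subtract the equations for $g$ and $p$ and test with $r$. On $\{r>0\}$ we have $\nabla g=\nabla h$ and $A\nabla g-\nabla p=\nabla r+(A-I)\nabla h$. Since $|A-I|\leq\Lambda$, Young's inequality gives
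\begin{equation}\label{e:r}
\frac{d}{dt}\|r\|^2\leq2\int_D\left(-|\nabla r|^2-(A-I)\nabla h\cdot\nabla r+rB\cdot\nabla h\right)\leq2\Lambda^2\|\nabla h\|^2+\mu\|r\|^2.
\end{equation}
When we add $2\mu$ times \eqref{e:h} to \eqref{e:r}, the gradient terms cancel. Thus $e^{-\mu t}(\|r\|^2+2\mu\|h\|^2)$ is nonincreasing on $[t_1,t_2]$.

By \eqref{e:kolmogorov}, the hypothesis of \eqref{e:claim} implies $p(t_2)\leq k'-k$. Hence $(g-k')_+\leq r\leq h$ at time $t_2$, and
\[ (1+2\mu)\,\E(k',t_2)\leq e^{-\mu t_2}\left(\|r(t_2)\|^2+2\mu\|h(t_2)\|^2\right)\leq2\mu\,\E(k,t_1). \]
This proves the claim.

\emph{Step 3: Summing the increments.} Fix $t\in(0,s]$, define $\sigma\in(0,1)$ by $\sigma^{2d+2}=\theta$, and let
\[ k=e^{\mu/2}(1-\sigma)^{-d-1}t^{-d}\,\E(0,0)^{1/2},\qquad k_n=(1-\sigma^n)k,\qquad t_n=(1-\sigma^n)t. \]
These choices give
\[ k_{n+1}-k_n=e^{\mu/2}(t_{n+1}-t_n)^{-d}\left(\theta^n\E(0,0)\right)^{1/2}. \]
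By \eqref{e:claim} and induction, $\E(k_n,t_n)\leq\theta^n\E(0,0)$ for all $n\geq0$. By monotonicity, $\E(k,t)\leq\E(k_n,t_n)\to0$, so $g(t)\leq k$. Since $\E(0,0)\leq\|u(0)\|^2$, this is \eqref{e:local}.
\end{proof}

\section{The global estimate}\label{s:global}

Let $f$ be as in Theorem \ref{t:main}, and write
\[ \Phi(t,v)=\left(1+t^{-d/2}\right)\br v^{-1}. \]
The next lemma says that any local upper bound for $f$ that is much larger than $\Phi$ can be improved.

\begin{lemma}\label{l:improve}
For each $\eta>0$ there is $K>0$, depending only on $\eta$ and universal constants, with the following property. Let $z_0=(t_0,x_0,v_0)\in(0,T_0)\times\R^{2d}$ be a Lebesgue point of $f$. If
\[ F\geq K\Phi(t_0,v_0)\qquad\text{and}\qquad f\leq F\ \text{ in }(t_0/2,T_0)\times\R^d\times B_1(v_0), \]
then $f(z_0)\leq\eta F$.
\end{lemma}

\begin{proof}
Let $s\in(0,1]$ be a number that we will fix at the end, and set
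\[ \eps=s^{2d+2},\qquad N=\br{v_0},\qquad\ell=(\eps NF)^{-1/d},\qquad\tau=\ell^2N^{-2-\gamma}. \]
The lower bound on $F$ gives $\ell\leq(\eps K)^{-1/d}$ and $\tau\leq\ell^2\leq(\eps K)^{-2/d}t_0$. Because $\gamma>-2$, we can take $K$ so large, depending only on $s$, $d$ and $\gamma$, that
\begin{equation}\label{e:scales}
\ell\leq1/3,\qquad\tau\leq t_0/3,\qquad\ell^{2+\gamma}\leq\eps.
\end{equation}

Let $T$ be the symmetric matrix with $Tv_0=v_0/N$ and $Te=e$ for $e\perp v_0$. Then
\[ |T|\leq1,\qquad|T^{-1}|=N,\qquad\det T=1/N,\qquad N^2|Te|^2=|e|^2+|v_0\wedge e|^2\quad(e\in\R^d). \]
For $v\in B_1(v_0)$, we have $N/2\leq\br v\leq2N$ and $|e|+|v\wedge e|\approx|e|+|v_0\wedge e|$. So Lemma \ref{l:a} says that
\begin{equation}\label{e:aT}
\bar a\,e\cdot e\approx N^{2+\gamma}|Te|^2\qquad\text{for }v\in B_1(v_0).
\end{equation}
Define $u=F^{-1}f\circ\mathcal T$, where
\[ \mathcal T(t,x,v)=\big(t_0+\tau(t-s),\ x_0+\tau(t-s)v_0+\tau\ell\,Tx,\ v_0+\ell\,Tv\big). \]
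The map $\mathcal T$ sends $(s,0,0)$ to $z_0$. By \eqref{e:scales}, it sends a neighborhood of $[0,s]\times\overline D$ into $(t_0/2,T_0)\times\R^d\times B_{1/2}(v_0)$. In that neighborhood, $0\leq u\leq1$, and $u$ solves \eqref{e:linear} with
\[ A=N^{-2-\gamma}T^{-1}\bar a\,T^{-1},\qquad\nabla_v\cdot A=\frac\tau\ell T^{-1}(\nabla_v\cdot\bar a),\qquad B=\frac\tau\ell T^{-1}\bar b,\qquad S=\tau\bar c\,u, \]
where the Landau coefficients are evaluated at $\mathcal T(t,x,v)$. By \eqref{e:aT}, $A\approx I$. Next we use \eqref{e:bc}, Lemma \ref{l:J} with $F\ell^d=1/(\eps N)$, and \eqref{e:scales}, to find
\begin{align*}
|\nabla_v\cdot A|+|B|&\lesssim\ell N^{-1-\gamma}J_{\gamma+1}\lesssim\eps^{-1}\ell^{2+\gamma}N^{-2-\gamma}+\ell+\ell^{2+\gamma}\leq3,\\
|S|&\lesssim\ell^2N^{-2-\gamma}J_\gamma\lesssim\eps^{-1}\ell^{2+\gamma}N^{-3-\gamma}+(\ell^2+\ell^{2+\gamma})N^{-2}\leq3.
\end{align*}
Thus Proposition \ref{p:local} applies with a universal $\Lambda$, which in particular does not depend on $s$.

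The mass of $f$ in $B_1(v_0)$ is at most $4(M_0+E_0)N^{-2}$. Hence, for almost every $(t,x)\in(0,s)\times\R^d$,
\[ \int_{B_1}u^2\dd v\leq\int_{B_1}u\dd v\lesssim\frac{N}{F\ell^d}\,N^{-2}=\eps. \]
By continuity in time, $\|u(0)\|_{L^2(D)}\lesssim\sqrt\eps=s^{d+1}$. Now \eqref{e:local} gives, with $C$ universal,
\[ u(t,x,v)\leq2\left(|x|^2+|v|^2\right)+C\left(t+t^{-d}s^{d+1}\right)\qquad\text{in }(0,s)\times D. \]
Since $\mathcal T$ is an affine bijection, $(s,0,0)$ is a Lebesgue point of $u$. Averaging over half-balls in $\{t<s\}$ that shrink to this point, we obtain $f(z_0)/F\leq2Cs$. We finish by choosing $s=\min\{1,\eta/(2C)\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $C_1=2^{1+d/2}$, so that $\Phi(t,v)\leq C_1\Phi(t_0,v_0)$ whenever $t>t_0/2$ and $v\in B_1(v_0)$. Let $K$ be given by Lemma \ref{l:improve} for $\eta=1/(2C_1)$, and set
\[ \omega=\|(f-K\Phi)_+\|_{L^\infty((0,T_0)\times\R^{2d})}. \]
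This number is finite because $f$ is bounded. At every Lebesgue point $z_0$, the hypotheses of Lemma \ref{l:improve} hold with $F=C_1(K\Phi(t_0,v_0)+\omega)$, and so
\[ f(z_0)\leq\tfrac12\left(K\Phi(t_0,v_0)+\omega\right). \]
It follows that $\omega\leq\omega/2$. Therefore $f\leq K\Phi$, which gives \eqref{e:main} with $K_0=\sqrt2K$.
\end{proof}

\begin{remark}
The proof gives slightly more for small times. If we replace $\Phi$ by
\[ \br v^{-1}+t^{-d/2}\br v^{-1-d(2+\gamma)/2}, \]
we still have $\ell\leq(\eps K)^{-1/d}$ and $\tau\leq(\eps K)^{-2/d}t_0$, and hence \eqref{e:scales}. Only the value of $C_1$ changes, and $f$ is bounded by a universal multiple of this smaller function.
\end{remark}

\appendix

\section{The energy identity for weak solutions}\label{s:energy}

The following lemma is standard. We include its proof so that the argument is complete for weak solutions. For smooth functions, it is an integration by parts.

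\begin{lemma}\label{l:energy}
Let $\mathcal I$ be an open interval and $\Omega\subset\R^{2d}$ an open set. Suppose that $g$, $\nabla_vg$, $G$ and $H$ belong to $L^2_{\rm loc}(\mathcal I\times\Omega)$, and that $Yg=\nabla_v\cdot G+H$ in the sense of distributions. Then $g$ has a representative in $C(\mathcal I;L^2_{\rm loc}(\Omega))$. If, in addition, $g\leq0$ outside $\mathcal I\times\mathcal K$ for a compact set $\mathcal K\subset\Omega$, then $t\mapsto\int_\Omega g_+^2$ is locally absolutely continuous, and
\begin{equation}\label{e:identity}
\frac12\frac{d}{dt}\int_\Omega g_+^2=\int_\Omega\left(Hg_+-G\cdot\nabla_vg_+\right).
\end{equation}
\end{lemma}

\begin{proof}
For $0\leq\chi\in C_c^\infty(\mathcal I\times\Omega)$, the product $\chi g$ solves an equation of the same form, with $\chi G$ and $\chi H-G\cdot\nabla_v\chi+gY\chi$ in place of $G$ and $H$. Taking $\chi=1$ near any given compact set, we reduce both assertions to the case in which $g$, $G$ and $H$ have compact support in $\R^{1+2d}$.

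Let $g_n$, $G_n$, $H_n$ be their mollifications in the variables $(t,x)$ only. This operation commutes with $Y$ and $\nabla_v$, so $Yg_n=\nabla_v\cdot G_n+H_n$. Also, $g_n\in H^1(\R^{1+2d})$ has compact support. We may therefore test with $(g_n)_+$ and use the ordinary chain rule. The term containing $v\cdot\nabla_x$ integrates to zero, and
\begin{equation}\label{e:mollified}
\frac12\int_{\R^{2d}}(g_n(t))_+^2=\int_{-\infty}^t\int_{\R^{2d}}\left(H_n(g_n)_+-G_n\cdot\nabla_v(g_n)_+\right).
\end{equation}
The functions $g_n$, $\nabla_vg_n$, $G_n$ and $H_n$ converge in $L^2$. The same identity for $\pm(g_n-g_m)$ thus shows that $(g_n)$ is Cauchy in $C(\R;L^2(\R^{2d}))$, which proves the first assertion. Finally, $(g_n)_+\to g_+$ strongly and $\nabla_v(g_n)_+\to\nabla_vg_+$ weakly in $L^2$. Passing to the limit in \eqref{e:mollified} gives \eqref{e:identity}.
\end{proof}

\end{document}
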